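\documentclass[10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\dr}{\mathbf{d}}
\newcommand{\inv}{^{-1}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\ddt}{\left.\frac{d}{dt}\right|_{t=0}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{A short proof of the theorem of Drinfel$'$d for Dirac Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\centerline{\textbf{Abstract}}
\noindent
The classification of the Dirac homogeneous spaces of a Dirac Lie group, due to
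\cite{Jotz11}, is given a short and self-contained proof. The proof rests on one
identity: the Courant tensor of a homogeneous Dirac structure is, at every point,
the restriction of a fixed trilinear form. Applied to the group itself, this
identity produces the double Lie algebra. Applied to a homogeneous space, it gives
the integrability criterion. No reduction theorem, Schouten calculus or result on
Poisson Lie groups is used.
\end{abstract}

\tableofcontents

\section{Introduction}
When a Poisson Lie group $G$ acts transitively on a Poisson manifold and the action
map is Poisson, one speaks of a \emph{Poisson homogeneous space}. \cite{Drinfeld93}
found that these spaces are described by Lagrangian subalgebras of the double
$\lie g\times\lie g^*$. If Poisson structures are replaced by Lagrangian subbundles
of $TM\oplus T^*M$, and Poisson maps by forward Dirac maps, one obtains the
\emph{Dirac Lie groups} of \cite{Ortiz08} and \cite{Jotz11} and their \emph{Dirac
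homogeneous spaces}.

A Dirac Lie group $(G,\mathsf D_G)$ determines an ideal $\lie g_0\subseteq\lie g$,
with annihilator $\lie p_1$, and an action $A$ of $G$ on
$\lie d=\lie g/\lie g_0\times\lie p_1$. The main theorem of \cite{Jotz11} has two
parts. First, the homogeneous Dirac structures on $G/H$ correspond to the
$H$-invariant Lagrangian subspaces of $\lie d$ that contain the image of $\lie h$.
Second, if $\mathsf D_G$ is integrable, then $\lie d$ is a Lie algebra and the
integrable structures correspond to subalgebras. The purpose of this paper is to
give a simpler proof of the whole statement (Theorem \ref{main}).

\medskip

The earlier proofs known to us follow one of two routes. The first lifts the problem
to $G$, computes the Courant brackets of a distinguished set of sections there, and
returns to $G/H$ by a reduction theorem. For Poisson Lie groups this is the method
of \cite{LiWeXu98}; see \cite{Meinrenken18} and \cite{BuIgLu19} for later
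treatments. It is also the method of \cite{Jotz11} and of the extension to groupoids
in \cite{Jotz10}. In the Dirac case the calculus of invariant one-forms and the Lie
bialgebra have to be set up beforehand, either directly or by passing to a Poisson
quotient of a covering group, since the subgroup of $G$ integrating $\lie g_0$ need
not be closed. The classifications of \cite{Robinson14} and \cite{Meinrenken17}
concern the Dirac Lie groups of \cite{LiMe14}. This is a different notion, which in
$TG\oplus T^*G$ allows only Poisson Lie groups.

The second route, which is the closest to ours, is that of \cite{Drinfeld93}. It is
carried out in detail, for quasi-Poisson structures, by \cite{KaMu04}. One attaches
a Lagrangian subspace $\lie D_m\subseteq\lie g\times\lie g^*$ to each point $m$ and
observes that homogeneity amounts to the equivariance of $m\mapsto\lie D_m$. For
integrability, Karolinsky and Muzykin lift the bivector at one point to
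$r\in\bigwedge^2\lie g$. They then compute a Schouten bracket on $G$ and a bracket
in the double, and compare both with a Yang--Baxter expression in $r$. This argument
deals with bivector fields and takes the double as known.

\medskip

We keep Drinfel$'$d's equivariant family and get integrability from it by a single
differentiation. The Courant tensor of a Dirac structure on $G/H$ involves only the
first derivative of $m\mapsto\lie D_m$, and equivariance prescribes this derivative.
The outcome (Proposition \ref{key}) is that the Courant tensor at $m$ is the
restriction to $\lie D_m$ of a trilinear form $\phi$ that depends only on
$(G,\mathsf D_G)$. For integrable $\mathsf D_G$, this can be read off from the
bracket formulas of \cite{LiWeXu98} and \cite{Jotz11}. Our point is that it has a
direct proof of a few lines, on $G/H$ itself, which requires neither integrability
nor the double. It can therefore be applied to $G$ in order to \emph{construct} the
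double. In this way the auxiliary Dirac structure on $G$, the reduction step, the
brackets of invariant sections and the separate verification of the bialgebra axioms
all become unnecessary. Only linear algebra and elementary calculus on Lie groups
are assumed, and the citations below serve for attribution.

\paragraph{Outline of the paper}
Section \ref{generalities} recalls the definitions and encodes a Dirac structure on
a transitive $G$-manifold by a family of subspaces of $\lie g\times\lie g^*$. The
action $A$ and the form $\phi$ are introduced in Section \ref{groups}. In Section
\ref{spaces} we compute the Courant tensor, construct the double and deduce the
classification.

\paragraph{Notations and conventions}
Lie groups are not assumed to be connected. The bracket of $\lie g=T_eG$ is that of
the left invariant vector fields. For $g\in G$, $x\in\lie g$ and $\xi\in\lie g^*$ we
abbreviate
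\[gx=\Ad_gx,\qquad g\xi=\xi\circ\Ad_{g\inv}.\]
The annihilator of a subspace $W$ is $W^\circ$, the derivative of a vector valued
function $a$ along a vector field $X$ is $Xa$, and $\cyc$ is the sum over the cyclic
permutations of the indices $1,2,3$. As in \cite{Jotz11}, integrability is not part
of the definition of a Dirac structure.

\section{Generalities on Dirac structures}\label{generalities}
\subsection{Dirac structures and Dirac maps}
For a finite dimensional real vector space $V$, we equip $V\times V^*$ with the
pairing $\langle(x,\xi),(y,\eta)\rangle=\xi(y)+\eta(x)$. A subspace $L$ is
\emph{isotropic} if $L\subseteq L^\perp$ and \emph{Lagrangian} if $L=L^\perp$. Let
$K$ be isotropic. Taking orthogonals shows that a Lagrangian subspace contains $K$
if and only if it lies in $K^\perp$, and that $L\mapsto L/K$ is a bijection from
these subspaces onto the Lagrangian subspaces of $K^\perp/K$.

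A \emph{Dirac structure} on a manifold $M$ is a smooth Lagrangian subbundle
$\mathsf D$ of $TM\oplus T^*M$. It is \emph{integrable} if its local sections are
closed under the bracket
$[(X,\alpha),(Y,\beta)]=([X,Y],\mathcal L_X\beta-\mathbf i_Y\dr\alpha)$. Since
$\mathsf D=\mathsf D^\perp$, this means that the \emph{Courant tensor}
$T_{\mathsf D}(s_1,s_2,s_3)=\langle[s_1,s_2],s_3\rangle$ vanishes for all local
sections $s_i=(X_i,\alpha_i)$ of $\mathsf D$ (see \cite{Courant90}). Expanding
$\mathcal L_{X_1}\alpha_2$ and $\dr\alpha_1$, and using
$\alpha_1(X_3)=-\alpha_3(X_1)$, gives
\begin{equation}\label{courant}
T_{\mathsf D}(s_1,s_2,s_3)
=\cyc\Bigl(\alpha_3([X_1,X_2])+X_1\bigl(\alpha_2(X_3)\bigr)\Bigr).
\end{equation}

A smooth map $f:(M,\mathsf D_M)\to(N,\mathsf D_N)$ is \emph{forward Dirac} if, for
every $m\in M$ and $(w,\beta)\in\mathsf D_N(f(m))$, there is a $v\in T_mM$ with
$T_mf(v)=w$ and $(v,(T_mf)^*\beta)\in\mathsf D_M(m)$. For the maps considered here,
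it makes no difference if this is required of smooth sections instead (Remark
\ref{sections}).

\subsection{Dirac structures on a transitive $G$-manifold}
Let $\sigma:G\times M\to M$, $(g,m)\mapsto gm$, be a smooth transitive action, that
is, $M\simeq G/H$ for a closed subgroup $H$. The maps
\[\rho_m:\lie g\to T_mM,\qquad\rho_m(x)=\ddt\exp(tx)m\]
are surjective, and $\ker\rho_{gm}=g\ker\rho_m$. To a Dirac structure $\mathsf D_M$
on $M$ we associate its \emph{family}
\[\lie D_m=\{(x,\rho_m^*\alpha)\mid(\rho_mx,\alpha)\in\mathsf D_M(m)\}
\subseteq\lie g\times\lie g^*,\qquad m\in M.\]
A family of subspaces is called \emph{smooth} if it forms a smooth subbundle of the
trivial bundle $M\times(\lie g\times\lie g^*)$.

\begin{lemma}\label{family}
The map $\mathsf D_M\mapsto(\lie D_m)_{m\in M}$ is a bijection from the Dirac
structures on $M$ onto the smooth families of Lagrangian subspaces such that
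$\ker\rho_m\times\{0\}\subseteq\lie D_m$ for all $m$.
\end{lemma}
\begin{proof}
As $\rho$ has constant rank, the spaces $K_m=\ker\rho_m\times\{0\}$ and
$K_m^\perp=\lie g\times\im\rho_m^*$ form smooth subbundles $K\subseteq K^\perp$. The
map $(x,\rho_m^*\alpha)\mapsto(\rho_mx,\alpha)$ induces a vector bundle isomorphism
$K^\perp/K\to TM\oplus T^*M$ that preserves the pairings, and $\lie D_m$ is the
preimage of $\mathsf D_M(m)$ in $K_m^\perp$.
\end{proof}

In particular, a local section $a=(x,\xi)$ of the family determines a local section
$s=(X,\alpha)$ of $\mathsf D_M$ by $X=\rho(x)$ and $\xi=\rho^*\alpha$. We call $a$ a
\emph{lift} of $s$. Every $s$ has a lift, because surjective vector bundle maps
split.

\section{Dirac Lie groups}\label{groups}
\subsection{Definitions}
\begin{definition}
A Lie group $G$ with a Dirac structure $\mathsf D_G$ is a \emph{Dirac Lie group} if
the multiplication $(G\times G,\mathsf D_G\oplus\mathsf D_G)\to(G,\mathsf D_G)$ is
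forward Dirac. A Dirac structure $\mathsf D_M$ on a transitive $G$-manifold is then
called \emph{homogeneous}, and $(M,\mathsf D_M)$ a \emph{Dirac homogeneous space},
if $\sigma:(G\times M,\mathsf D_G\oplus\mathsf D_M)\to(M,\mathsf D_M)$ is forward
Dirac.
\end{definition}

Thus a Dirac Lie group is a Dirac homogeneous space of itself under left
multiplication. For this action $\rho_g=T_eR_g$, so the family of $\mathsf D_G$ is
its right trivialization. We denote it by $(\lie E_g)_{g\in G}$. Both conditions in
the definition are made explicit by the next lemma.

\begin{lemma}\label{product_lemma}
Let $\mathsf D_G$ and $\mathsf D_M$ be arbitrary Dirac structures on $G$ and $M$.
The map $\sigma$ is forward Dirac if and only if, for all $g\in G$ and $m\in M$,
\begin{equation}\label{product}
\lie D_{gm}=\{(u+gx,g\xi)\mid(x,\xi)\in\lie D_m,\ (u,g\xi)\in\lie E_g\}.
\end{equation}
\end{lemma}
\begin{proof}
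Differentiating $t\mapsto\exp(tu)\,g\exp(tx)\,m$ gives
\begin{equation}\label{tangent}
T_{(g,m)}\sigma(T_eR_gu,\rho_mx)=\rho_{gm}(u+gx)\qquad\text{for }u,x\in\lie g.
\end{equation}
So if $\alpha\in T_{gm}^*M$ and $\rho_{gm}^*\alpha=g\xi$, the two components of
$(T_{(g,m)}\sigma)^*\alpha$ pull back under $T_eR_g$ and $\rho_m$ to $g\xi$ and
$\xi$, respectively. The forward Dirac condition at $(g,m)$ therefore says that for
each $(z,g\xi)\in\lie D_{gm}$ there are $u,x\in\lie g$ with
\[(u,g\xi)\in\lie E_g,\qquad(x,\xi)\in\lie D_m,\qquad
z-u-gx\in\ker\rho_{gm}=g\ker\rho_m.\]
Since $\ker\rho_m\times\{0\}\subseteq\lie D_m$, we may adjust $x$ so that $z=u+gx$.
Hence the condition is the inclusion ``$\subseteq$'' in \eqref{product}. This
inclusion forces equality, because the left-hand side is Lagrangian and the
right-hand side is isotropic:
\[\langle(u+gx,g\xi),(v+gy,g\eta)\rangle
=\langle(u,g\xi),(v,g\eta)\rangle+\langle(x,\xi),(y,\eta)\rangle=0.\qedhere\]
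\end{proof}

\subsection{The action $A$ and the form $\phi$}
From now on $(G,\mathsf D_G)$ is a Dirac Lie group. Let $\lie p_1$ be the projection
of $\lie E_e=\mathsf D_G(e)$ to $\lie g^*$, and set
\[\lie g_0=\lie p_1^\circ=\{x\in\lie g\mid(x,0)\in\mathsf D_G(e)\},\qquad
\lie d=\lie g/\lie g_0\times\lie p_1.\]
Then $\lie d=K^\perp/K$ for $K=\lie g_0\times\{0\}$, so $\lie d$ carries a
nondegenerate pairing. A bar denotes the image in $\lie d$ of an element or a
subspace of $\lie g\times\lie p_1$, and also the image in $\lie g/\lie g_0$ of an
element of $\lie g$.

The following description of $\mathsf D_G$ by a cocycle is known; see \cite{LuWe90}
for the Poisson case, and \cite{Ortiz08} and \cite{Jotz11} for the Dirac case. It is
the case $M=G$ of \eqref{product}.

\begin{proposition}\label{action}
The subspaces $\lie p_1$ and $\lie g_0$ are $G$-invariant; in particular, $\lie g_0$
is an ideal. There are skew-symmetric linear maps
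$\pi_g:\lie p_1\to\lie g/\lie g_0=\lie p_1^*$, smooth in $g$, with $\pi_e=0$ and
\begin{equation}\label{graph}
\lie E_g=\{(u,\xi)\in\lie g\times\lie p_1\mid\bar u=\pi_g\xi\}.
\end{equation}
The formula
\[A_g(\bar x,\xi)=\bigl(g\bar x+\pi_g(g\xi),\,g\xi\bigr)\]
defines a smooth linear action of $G$ on $\lie d$ that preserves the pairing.
\end{proposition}
\begin{proof}
Let $P_g$ be the projection of $\lie E_g$ to $\lie g^*$. The second components in
\eqref{product} give $P_{gh}=P_g\cap gP_h$ for all $g,h\in G$. Since $gh$ is
arbitrary, $P_{gh}\subseteq P_g$ shows that all the $P_g$ are equal to $\lie p_1$.
Then $\lie p_1\subseteq g\lie p_1$ for all $g$, so $\lie p_1$ and its annihilator
are invariant.

As $\lie E_g$ is Lagrangian, it contains $(u,0)$ exactly when
$u\in P_g^\circ=\lie g_0$. Hence it has the form \eqref{graph}, and $\pi_g$ is
skew-symmetric by isotropy. The surjective bundle map $\lie E\to G\times\lie p_1$
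has a smooth splitting, so $\pi$ is smooth. The first components in \eqref{product}
now give
\[\pi_{gh}(g\xi)=\pi_g(g\xi)+g\,\pi_h\xi\qquad\text{for }\xi\in\lie p_1.\]
This yields $\pi_e=0$ and, with $h\xi$ in place of $\xi$, $A_{gh}=A_gA_h$. Finally,
$A_g$ preserves the pairing because $\pi_g$ is skew-symmetric.
\end{proof}

\begin{definition}
The skew-symmetric map $[\cdot\,,\cdot]:\lie p_1\times\lie p_1\to\lie g^*$ and the
alternating trilinear form $\phi$ on $\lie g\times\lie p_1$ are defined by
\[[\xi,\eta](x)=\ddt\eta\bigl(\pi_{\exp(tx)}\xi\bigr),\qquad
\phi(a_1,a_2,a_3)=\cyc\Bigl(\xi_3([x_1,x_2])+[\xi_1,\xi_2](x_3)\Bigr),\]
where $a_i=(x_i,\xi_i)$.
\end{definition}

Write $\dot A_x=\ddt A_{\exp(tx)}$ for $x\in\lie g$. Since $\pi_e=0$,
differentiating the formula for $A$ gives
\begin{equation}\label{derivative}
\langle\dot A_x\bar a_2,\bar a_3\rangle
=\xi_3([x,x_2])+\xi_2([x_3,x])+[\xi_2,\xi_3](x)
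=\phi\bigl((x,0),a_2,a_3\bigr).
\end{equation}

\begin{remark}
These are the action and the bracket of \cite{Jotz11}. They are defined there by
means of the left invariant one-form $\xi^L$ and a vector field $X_\xi$ such that
$(X_\xi,\xi^L)$ is a section of $\mathsf D_G$. The right trivialization of
$\xi^L(g)$ is $g\xi$, so $T_gR_{g\inv}X_\xi(g)+\lie g_0=\pi_g(g\xi)$, which
identifies the two actions. Moreover $\eta^L(X_\xi)(g)=(g\eta)(\pi_g(g\xi))$ and
$\pi_e=0$, so $\dr_e(\eta^L(X_\xi))=[\xi,\eta]$.
\end{remark}

\section{Dirac homogeneous spaces}\label{spaces}
\subsection{Homogeneity and equivariance}
Let $\mathsf D_M$ be a Dirac structure on a transitive $G$-manifold, with family
$(\lie D_m)$. For bivector fields, the next statement goes back to
\cite{Drinfeld93}; see also \cite{KaMu04}.

\begin{proposition}\label{equivariance}
The Dirac structure $\mathsf D_M$ is homogeneous if and only if
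\[\lie D_m\subseteq\lie g\times\lie p_1\qquad\text{and}\qquad
\bar{\lie D}_{gm}=A_g\bar{\lie D}_m\qquad\text{for all }g\in G,\ m\in M.\]
\end{proposition}
\begin{proof}
By \eqref{graph}, the right-hand side of \eqref{product} lies in
$\lie g\times\lie p_1$, so the first condition is necessary. Assume that it holds.
Then each $\lie D_m$ contains $\lie g_0\times\{0\}$ and is the preimage of
$\bar{\lie D}_m$. On the right-hand side of \eqref{product}, the pair $(x,\xi)$ runs
through all of $\lie D_m$, and $u$ runs through the coset $\pi_g(g\xi)$. This side
is thus the preimage of $A_g\bar{\lie D}_m$, and Lemma \ref{product_lemma} gives the
claim.
\end{proof}

\subsection{The Courant tensor of a homogeneous Dirac structure}
We come to the central computation. Note that $\mathsf D_G$ is not assumed to be
integrable.

\begin{proposition}\label{key}
Let $\mathsf D_M$ be homogeneous, and let $s_1,s_2,s_3$ be local sections of
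$\mathsf D_M$ with lifts $a_1,a_2,a_3$. Then
\[T_{\mathsf D_M}(s_1,s_2,s_3)=\phi(a_1,a_2,a_3).\]
Consequently, $\mathsf D_M$ is integrable if and only if $\phi$ vanishes on
$\lie D_m$ for every $m\in M$.
\end{proposition}
\begin{proof}
Write $s_i=(X_i,\alpha_i)$ and $a_i=(x_i,\xi_i)$, so that $\alpha_i(X_j)=\xi_i(x_j)$.
The generators of a left action satisfy $[\rho(x),\rho(y)]=-\rho([x,y])$ for
constant $x,y\in\lie g$. By the Leibniz rule,
\[[X_1,X_2]=\rho\bigl(X_1x_2-X_2x_1-[x_1,x_2]\bigr),\]
and \eqref{courant} becomes
\[T_{\mathsf D_M}(s_1,s_2,s_3)=\cyc\Bigl(\xi_3(X_1x_2)-\xi_3(X_2x_1)
-\xi_3([x_1,x_2])+(X_1\xi_2)(x_3)+\xi_2(X_1x_3)\Bigr).\]
The second and fifth terms cancel in the cyclic sum, which leaves
\begin{equation}\label{frame}
T_{\mathsf D_M}(s_1,s_2,s_3)
=\cyc\Bigl(\langle X_1a_2,a_3\rangle-\xi_3([x_1,x_2])\Bigr).
\end{equation}

Now fix a point $m$ in the domain of the sections. By Proposition
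\ref{equivariance}, for $g$ near $e$ both $\bar a_2(gm)$ and $A_g\bar a_3(m)$ lie in
the Lagrangian subspace $\bar{\lie D}_{gm}$, so
\[\langle\bar a_2(gm),A_g\bar a_3(m)\rangle=0.\]
Put $g=\exp(t\,x_1(m))$ and differentiate at $t=0$. The curve $gm$ has velocity
$X_1(m)$, so by \eqref{derivative} we get, at the point $m$,
\[\langle X_1a_2,a_3\rangle=-\langle\bar a_2,\dot A_{x_1}\bar a_3\rangle
=\xi_3([x_1,x_2])+\xi_2([x_3,x_1])+[\xi_2,\xi_3](x_1).\]
The right-hand side of \eqref{frame} is therefore
$\cyc\bigl(\xi_2([x_3,x_1])+[\xi_2,\xi_3](x_1)\bigr)=\phi(a_1,a_2,a_3)$. The last
assertion follows because every section of $\mathsf D_M$ has a lift and every
element of $\lie D_m$ is the value of a lift.
\end{proof}

\begin{remark}
Formula \eqref{frame} does not use homogeneity. Up to sign conventions, it is an
instance of the bracket of the action Courant algebroids of \cite{LiMe09}, for the
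semidirect product $\lie g\ltimes\lie g^*$.
\end{remark}

\subsection{Integrable Dirac Lie groups: the double}
Applying Proposition \ref{key} to $M=G$ yields the Lie algebra structure on
$\lie d$. For $x\in\lie g$ and $\xi\in\lie p_1$, let $\ad_x^*\xi\in\lie p_1$ and
$\ad_\xi^*x\in\lie g/\lie g_0$ be given by $(\ad_x^*\xi)(y)=\xi([y,x])$ and
$\eta(\ad_\xi^*x)=[\eta,\xi](x)$.

\begin{proposition}\label{double}
Assume that $\mathsf D_G$ is integrable. Then $\phi$ descends to an $A$-invariant
form on $\lie d$. The bracket on $\lie d$ defined by
$\langle[a,b],c\rangle=\phi(a,b,c)$ is a Lie bracket, and it is given by
\begin{equation}\label{bracket}
[(\bar x,\xi),(\bar y,\eta)]=\Bigl(\overline{[x,y]}-\ad_\eta^*x+\ad_\xi^*y,\
[\xi,\eta]+\ad_x^*\eta-\ad_y^*\xi\Bigr).
\end{equation}
\end{proposition}
\begin{proof}
By Proposition \ref{key}, $\phi$ vanishes on every $\lie E_g$. For
$\lie E_e=\lie g_0\times\lie p_1$ this gives $[\xi,\eta](x)=0$ for all
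$x\in\lie g_0$, that is, $[\lie p_1,\lie p_1]\subseteq\lie p_1$. Since $\lie g_0$ is
an ideal annihilated by $\lie p_1$, all three terms in the middle of
\eqref{derivative} then vanish for $x\in\lie g_0$. Hence $\phi$ descends to
$\lie d$. Pairing the right-hand side of \eqref{bracket} with a third element gives
the six terms of $\phi$, which proves \eqref{bracket}.

Fix $g\in G$ and consider the alternating form $A_g^*\phi-\phi$. We have
$A_g(\bar x,0)=(g\bar x,0)$ and $\dot A_{gx}=A_g\dot A_xA_g\inv$, so
\eqref{derivative} gives
\[\phi\bigl(A_g(\bar x,0),A_gb,A_gc\bigr)=\langle A_g\dot A_xb,A_gc\rangle
=\phi\bigl((\bar x,0),b,c\bigr).\]
Thus $A_g^*\phi-\phi$ vanishes as soon as one argument lies in
$\lie g/\lie g_0\times\{0\}$. It also vanishes on the complementary subspace
$\{0\}\times\lie p_1=\bar{\lie E}_e$, because $\phi$ vanishes on $\bar{\lie E}_e$
and on $A_g\bar{\lie E}_e=\bar{\lie E}_g$. Hence $A_g^*\phi=\phi$.

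The Jacobi identity follows in the same way. The pairing of
$[[a,b],c]+[[b,c],a]+[[c,a],b]$ with $d\in\lie d$ is
\[J(a,b,c,d)=\langle[a,b],[c,d]\rangle+\langle[b,c],[a,d]\rangle
+\langle[c,a],[b,d]\rangle.\]
This form is alternating in $a,b,c$ and changes sign when $c$ and $d$ are exchanged,
so it is alternating. The maps $A_g$ preserve the bracket, so
$[(\bar x,0),\cdot\,]=\dot A_x$ is a derivation. Thus $J$ vanishes as soon as one
argument lies in $\lie g/\lie g_0\times\{0\}$. It also vanishes on
$\{0\}\times\lie p_1$, which is isotropic and closed under the bracket. Hence $J=0$.
\end{proof}

\subsection{The classification}
Let $H$ be a closed subgroup of $G$ with Lie algebra $\lie h$, and let $q:G\to G/H$
be the projection. On $M=G/H$ we have $\rho_{eH}=T_eq$ and $\ker\rho_{gH}=g\lie h$.
In particular, $\lie D_{eH}$ is the pullback $(T_eq)^*\mathsf D_{G/H}(eH)$. The
results above combine to give the main theorem of \cite{Jotz11}.

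\begin{theorem}\label{main}
For any Dirac Lie group $(G,\mathsf D_G)$ and any closed subgroup $H$, the map
\[\mathsf D_{G/H}\longmapsto\lie D=(T_eq)^*\mathsf D_{G/H}(eH)\]
is a bijection from the homogeneous Dirac structures on $G/H$ onto the Lagrangian
subspaces $\lie D$ of $\lie g\times\lie g^*$ with the following properties:
\begin{enumerate}
\item $(\lie g_0+\lie h)\times\{0\}\subseteq\lie D
\subseteq\lie g\times(\lie p_1\cap\lie h^\circ)$;
\item $\bar{\lie D}=\lie D/(\lie g_0\times\{0\})$ is a Lagrangian subspace of
$\lie d$;
\item $A_h\bar{\lie D}\subseteq\bar{\lie D}$ for every $h\in H$.
\end{enumerate}
When $\mathsf D_G$ is integrable, the integrable structures $\mathsf D_{G/H}$ are
exactly those for which $\bar{\lie D}$ is a subalgebra of $\lie d$.
\end{theorem}
\begin{proof}
The outer spaces in (1) are orthogonals of each other. So for a Lagrangian $\lie D$
the two inclusions in (1) are equivalent, and they imply (2).

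Let $\mathsf D_{G/H}$ be homogeneous. By Lemma \ref{family} and Proposition
\ref{equivariance}, $\lie D=\lie D_{eH}$ is Lagrangian, contains $\lie h\times\{0\}$
and $\lie g_0\times\{0\}$, and satisfies
\begin{equation}\label{orbit}
\bar{\lie D}_{gH}=A_g\bar{\lie D}\qquad\text{for all }g\in G.
\end{equation}
This gives (1)--(3). It also shows that $\lie D$ determines the family, and hence
$\mathsf D_{G/H}$.

Conversely, let $\lie D$ satisfy (1)--(3), and define $\lie D_{gH}$ as the preimage
of $A_g\bar{\lie D}$ in $\lie g\times\lie p_1$. By (3), this subspace depends only
on the coset $gH$. It is Lagrangian because $A_g$ preserves the pairing, and it
contains $g\lie h\times\{0\}$ by (1). The family is smooth because $A$ is smooth and
$q$ has local sections. By Lemma \ref{family} it is the family of a Dirac structure
on $G/H$. This structure is homogeneous by Proposition \ref{equivariance}, and
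$\lie D_{eH}=\lie D$.

Finally, let $\mathsf D_G$ be integrable. By Proposition \ref{key} and
\eqref{orbit}, $\mathsf D_{G/H}$ is integrable if and only if $\phi$ vanishes on
$A_g\bar{\lie D}$ for all $g$. By Proposition \ref{double}, this holds if and only
if $\phi$ vanishes on $\bar{\lie D}$, that is, if and only if
$[\bar{\lie D},\bar{\lie D}]\subseteq\bar{\lie D}^\perp=\bar{\lie D}$.
\end{proof}

\begin{example}
The structure $\mathsf D_{G/H}$ is the graph of a bivector field exactly when
$\lie D_{gH}\cap(\lie g\times\{0\})=g\lie h\times\{0\}$ for all $g$. By
\eqref{orbit}, it is enough to check this for $g=e$. For a Poisson Lie group we have
$\lie g_0=\{0\}$, and we obtain the theorem of \cite{Drinfeld93}: the homogeneous
Poisson structures on $G/H$ correspond to the $H$-invariant Lagrangian subalgebras
of $\lie g\times\lie g^*$ that meet $\lie g$ in $\lie h$.
\end{example}

\begin{remark}\label{sections}
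In \cite{Jotz11} the forward Dirac condition appears both in the pointwise form used
above and in terms of smooth sections. The second form clearly implies the first.
For the converse, let $\mathsf D_M$ be homogeneous (this includes
$\mathsf D_M=\mathsf D_G$), and let $(Y,\beta)$ be a section of $\mathsf D_M$ over
an open set $U$, with lift $(z,\zeta)$. Choose a linear section
$\lambda:\lie g/\lie g_0\to\lie g$ and set, for $(g,m)\in\sigma\inv(U)$,
\[\xi=g\inv\zeta(gm),\qquad u=\lambda\bigl(\pi_g(g\xi)\bigr),\qquad
x=g\inv\bigl(z(gm)-u\bigr).\]
Then $(u,g\xi)\in\lie E_g$, and $(x,\xi)\in\lie D_m$ because
$A_g(\bar x,\xi)=(\bar z,\zeta)(gm)\in\bar{\lie D}_{gm}$. By \eqref{tangent}, the
smooth vector field $X(g,m)=(T_eR_gu,\rho_mx)$ is $\sigma$-related to $Y$, and
$(X,\sigma^*\beta)$ is a section of $\mathsf D_G\oplus\mathsf D_M$. Theorem
\ref{main} therefore holds with either definition.
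\end{remark}

\end{document}
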